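\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\gl}{\mathsf{l}}
\newcommand{\gr}{\mathsf{r}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\gs}{\mathsf{s}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gv}{\mathsf{v}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\DMT}{\mathrm{D.MT}}
\newcommand{\DST}{\mathrm{D.ST}}
\newcommand{\DFO}{\mathrm{D.FO}}
\newcommand{\AND}{\mathbin{\hat\wedge}}
\newcommand{\OR}{\mathbin{\check\vee}}
\newcommand{\IMP}{\mathbin{\check\to}}
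\newcommand{\SUB}{\mathbin{\hat-}}
\newcommand{\bd}{\blacklozenge}

\title{First order logics properly and finitely displayed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the intuitionistic, classical and modal first-order logics that have a proper display calculus, when arbitrary auxiliary types and structural connectives are allowed. They are the logics determined by an elementary class of metaframes. One type always suffices, and finitely many rules suffice exactly when the class can be chosen recursively axiomatizable. In particular, classical first-order logic with equality has a finite single-type proper display calculus. We also confirm a conjecture of Balco et al.\ on the constant domain axiom.

\medskip
\noindent{\em Math.~Subject Class.} 03B10, 03B45, 03B55, 03F03, 03F05, 03G15, 03G30.
\end{abstract}

\section{Introduction}

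Gentzen's rules
\[
\frac{\Gamma\vdash A[y/x],\Delta}{\Gamma\vdash\forall xA,\Delta}
\qquad\qquad
\frac{A[y/x],\Gamma\vdash\Delta}{\exists xA,\Gamma\vdash\Delta}
\]
apply only if $y$ is not free in the conclusion. This proviso does not fit Belnap's framework \cite{Belnap} in its \emph{proper} form \cite{WanBook}, where any structure may replace the parameters of a rule. Provisos of the same kind remain in Wansing's display calculus \cite{Wan}, which reads quantifiers as modalities.

Balco, Greco, Kurz, Moshier, Palmigiano and Tzimoulis \cite{BGK} remove them for classical logic. Their calculus $\DFO$ builds on Lawvere's description of quantifiers as adjoints \cite{Law}. It has a type for each finite set of variables and a connective for each substitution, hence infinitely many rules, and some of its rules are recognized by computing substitutions outside the calculus. Its authors ask for a way to make these computations internal. They also suggest varying the propositional base, and conjecture that prelinearity does not then yield the constant domain axiom.

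This raises the question of which first-order logics can be properly displayed at all. For propositional logics in a \emph{fixed} structural language, the answer is due to Kracht \cite{Kracht} and to Greco, Ma, Palmigiano, Tzimoulis and Zhao \cite{GMPTZ}: they are the logics with analytic inductive axioms. De Domenico, Greco and Palmigiano \cite{Inc} reach all inductive axioms by admitting rules of higher level. Additional types and structural connectives are known to help in many individual cases (see the introduction of \cite{Inc}), but as far as we know their exact power has not been determined, even for propositional modal logic.

We determine it for all extensions of intuitionistic first-order logic, with or without equality and normal boxes. Such a logic is properly displayable if and only if it is determined by an elementary class of metaframes, which are Kripke frames for Lawvere's semantics. It has a finite calculus if and only if the class can be chosen recursively axiomatizable. In both cases one type is enough (Theorem \ref{thm:main}). The second condition cannot be weakened to recursive enumerability of the logic (Theorem \ref{thm:sharp}). For classical and intuitionistic first-order logic we obtain explicit finite calculi, in which substitutions are computed by structural rules.

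The main device is a finitely presented monoid with a pairing operation. We use it once to replace substitutions by words over a finite alphabet, and once more to write arbitrary first-order frame conditions as analytic rules. Pairing is used to eliminate variables in \cite{TG}, and finitely presented monoids of substitutions appear in \cite{Sain}. Arbitrary first-order frame conditions are handled in \cite{DN} for labelled calculi, whose sequents can name worlds and whose rules have eigenvariable conditions.

Section \ref{sec:prel} fixes notation. Section \ref{sec:sem} compresses a metaframe into a single frame with a monoid action. Sections \ref{sec:pres} and \ref{sec:calc} define the languages and the calculi. Section \ref{sec:prop} establishes their properties and the characterization. Section \ref{sec:app} contains applications, including the conjecture of \cite{BGK}, and Section \ref{sec:concl} discusses the scope of the results.

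\section{Preliminaries on first-order logics}\label{sec:prel}

\paragraph{Language.} We fix variables $x_1,x_2,\ldots$, finitely many function symbols and constants, and countably many predicate letters of each positive arity. Formulas are built with $\top,\bot,\wedge,\vee,\to,\forall,\exists$, finitely many boxes $\Box_i$ (possibly none), and equality. For a language without equality, delete every clause below that concerns the equality predicate $E$. A term or formula is \emph{in context} $n\geq1$ if its free variables are among $x_1,\ldots,x_n$. We rename bound variables so that a quantifier in context $n$ binds $x_{n+1}$. Sentences are placed in context $1$.\footnote{Domains are nonempty, so the empty context is not needed. A propositional letter can be read as $\forall xP(x)$.}

\paragraph{Substitution.} A \emph{substitution} $\sigma:n\to m$ is an $m$-tuple of terms in context $n$. It turns an expression $A$ in context $m$ into $A[\sigma]$ in context $n$. The composite $\tau\sigma$ has components $\tau_i[\sigma]$. We write $\pi:n+1\to n$ for $(x_1,\ldots,x_n)$, and $\sigma^+:n+1\to m+1$ for $(\sigma_1,\ldots,\sigma_m,x_{n+1})$. Thus $\sigma\pi=\pi\sigma^+$.

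\paragraph{Models.} Let $\Up(W)$ be the lattice of upsets of a poset $W$. A relation $R$ between posets is \emph{monotone} if $x'\leq x\mathrel{R}y\leq y'$ implies $x'Ry'$. It induces adjoint operations $\bd U=R[U]$ and $\Box U=\{x\mid R[x]\subseteq U\}$. A monotone map $g$ induces $(g)U=g^{-1}[U]$, whose left and right adjoints are
\[
\dia gU={\uparrow}g[U],\qquad [g]U=\{y\mid \forall z\,(y\leq gz\Rightarrow z\in U)\}.
\]
A commuting square $gp=qg'$ of monotone maps is \emph{exact} if, for ${\lhd}\in\{\leq,\geq\}$,
\[
gw\lhd qu\quad\Longrightarrow\quad\exists z\,(w\lhd pz\text{ and }g'z\lhd u).
\]
Testing on the sets ${\uparrow}u$ and on the complements of the sets ${\downarrow}u$ shows that this is equivalent to the Beck--Chevalley identities $(g)\dia q=\dia p(g')$ and $(g)[q]=[p](g')$. In particular, exact squares can be pasted.

A \emph{propositional frame} is a nonempty poset with a monotone relation $R_i$ for each box. A map $g$ between such frames is \emph{bounded} if $g[R[w]]=R[gw]$ whenever $R$ is $\leq$ or some $R_i$. Then $(g)$ commutes with all propositional connectives.

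\begin{definition}
A \emph{metaframe} consists of propositional frames $W_n$ for $n\geq1$, a map $\sigma:W_n\to W_m$ for each $\sigma:n\to m$, and $E\in\Up(W_2)$, such that:
\begin{enumerate}
\item[(M1)] the maps are bounded and respect identities and composition;
\item[(M2)] every square $\sigma\pi=\pi\sigma^+$ is exact;
\item[(M3)] $(x_1,x_1)w\in E$ for $w\in W_1$; and if $(\sigma_i,\tau_i)w\in E$ for all $i$, then $\sigma w=\tau w$.
\end{enumerate}
\end{definition}

This is a variant of the notion in \cite{SS}, and a relational counterpart of the perfect heterogeneous algebras of \cite{BGK}. A valuation assigns $V(P)\in\Up(W_k)$ to each $k$-ary $P$. A formula in context $n$ then denotes an upset of $W_n$, with
\[
\sem{P(\sigma)}=(\sigma)V(P),\qquad \sem{\exists x_{n+1}A}=\dia\pi\sem A,\qquad \sem{\forall x_{n+1}A}=[\pi]\sem A,
\]
where $V({=})=E$ and the propositional clauses are the usual ones. A sentence is \emph{valid} if it denotes $W_1$ under every valuation. A class $K$ \emph{determines} the set of sentences valid in all its members.

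A Kripke frame whose nonempty domains $D_w$ increase along $\leq$ and the $R_i$, with function symbols interpreted rigidly, gives a metaframe with the same valid sentences. Put $W_n=\{(w,\bar a)\mid\bar a\in D_w^n\}$, and let the relations move $w$ and keep $\bar a$ fixed.

\paragraph{Axiomatic systems.} Let $\mathrm Q$ be intuitionistic first-order logic, with Leibniz's law for all formulas, and with the axiom K and necessitation for each box. A \emph{first-order logic} is an extension of $\mathrm Q$ closed under its rules and under substitution for predicate letters. We identify it with its set of sentences. By (M1) and (M2) we have $\sem{A[\sigma]}=(\sigma)\sem A$, from which the soundness of $\mathrm Q$ for metaframes follows as usual.

A consistent logic $L$ has a \emph{canonical metaframe} (cf.\ \cite{SS,Cou}). Here $W_n$ is the set of prime filters of the Lindenbaum algebra in context $n$, ordered by inclusion, with
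\[
\sigma w=\{A\mid A[\sigma]\in w\},\qquad wR_iu\iff\Box_i^{-1}w\subseteq u,\qquad E=\{w\mid (x_1=x_2)\in w\}.
\]
Condition (M1) holds because substitutions are homomorphisms, and (M3) by the equality axioms. For (M2), let $\sigma w\subseteq\pi u$. If $B\in w$ and $L$ proves $B\to A[\sigma^+]$, then $\forall x_{m+1}A\in\sigma w$, so $A\in u$. Hence some prime filter $z$ contains $w$ and omits all $A[\sigma^+]$ with $A\notin u$, as required. The case of $\geq$ is dual. Under the valuation $V(P)=\{w\mid P(\bar x)\in w\}$, the prime filter theorem gives $\sem A=\{w\mid A\in w\}$ by induction. So every sentence outside $L$ is refuted.

\paragraph{Elementary classes.} A class of many-sorted structures is \emph{elementary} if it is defined by a set of first-order sentences. It is \emph{pseudo-elementary} if it consists of the reducts of an elementary class, possibly with more sorts. In either case it is \emph{effective} if the defining theory can be chosen recursively enumerable (r.e.). The next lemma applies to every kind of frame in this paper.

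\begin{lem}\label{lem:pseudo}
A pseudo-elementary class $K$ validates the same formulas as the class of models of its first-order theory. The latter class is effective if $K$ is.
\end{lem}
\begin{proof}
Suppose $A$ fails in a model of the theory of $K$. The complete theory of that model is consistent with the theory defining $K$. It is also consistent with the first-order statement, in new predicates, that $A$ fails under a valuation. By Robinson's joint consistency theorem, $A$ fails in a member of $K$. The last claim follows by enumerating proofs.
\end{proof}

We shall use the following theorem of Craig and Vaught \cite{CV}, which refines one of Kleene. \emph{If an r.e.\ theory in a finite language has only infinite models, then its models are exactly the reducts of the models of a single sentence with additional predicates.}

\section{Semantic analysis}\label{sec:sem}

A metaframe has infinitely many sorts and maps. The idea for removing them is that an infinite sequence of individuals is also a pair of such sequences, namely its odd and even parts.

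Given a set $G$ of letters, put $\Gamma_0=\{\gl,\gd,\gs,\ga,\gb\}\cup G$. Let $\Gamma$ consist of $\Gamma_0$ and a new letter $g^+$ for each $g\in\Gamma_0$. Extend $^+$ to an endomorphism of the free monoid on $\Gamma$ by $(g^+)^+=\gb g^+\ga$. Define the words
\[
\gr=\gl\gs,\qquad u*v=u^+\gs\, v^+\gd .
\]
Juxtaposition binds more tightly than $*$, and $*$ associates to the left. Consider the following relations, for $g,h\in\Gamma$:
\begin{equation}\label{eq:rel}
\begin{gathered}
\ga\gb=\gb\ga=\gs\gs=\gl\gd=\gl*\gr=1,\qquad \gs\gd=\gd,\qquad g^{++}=\gb g^+\ga,\\
\gl g^+=g\gl,\qquad \gr g^+=\gr,\qquad g^+\gs h^+\gs=\gs h^+\gs g^+,\qquad \gd g=g*g .
\end{gathered}
\end{equation}
Given a set $\Delta$ of further relations, let $\mathcal M(G,\Delta)$ be the monoid generated by $\Gamma$ subject to $u=v$ and $u^+=v^+$, for each relation $u=v$ in \eqref{eq:rel} or $\Delta$. It is finitely presented if $G$ and $\Delta$ are finite.

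The intended actions are as follows. Take a set $S$ with a bijection $(x,y)\mapsto x*y$ from $S^2$ to $S$, and a self-map of $S$ for each letter of $G$. Put
\begin{gather*}
\gl(x*y)=x,\qquad \gd x=x*x,\qquad \gs(x*y)=y*x,\\
\ga((x*y)*z)=x*(y*z),\qquad \gb=\ga^{-1},\qquad g^+(x*y)=gx*y.
\end{gather*}
Then $u^+(x*y)=ux*y$ and $(u*v)x=ux*vx$ for all words, and \eqref{eq:rel} holds. If $\Delta$ holds too, we obtain an action of $\mathcal M(G,\Delta)$, which we call \emph{standard}.

The next lemma says that $\mathcal M(G,\Delta)$ is a Cartesian monoid; see \cite{Stat} for these monoids and their relation to Thompson's groups. We include a proof because we need this particular presentation.

\begin{lem}\label{lem:monoid}
In $\mathcal M(G,\Delta)$ the operations $^+$ and $*$ are well defined, and
\[
\gl(u*v)=u,\qquad \gr(u*v)=v,\qquad (u*v)w=uw*vw,\qquad u^+=u\gl*\gr .
\]
\end{lem}
\begin{proof}
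Since $\ga$ and $\gb$ are inverse, $u^{++}=\gb u^+\ga$ for all words. Hence $u^+=v^+$ implies $u^{++}=v^{++}$, and $^+$ respects all defining relations. The first three relations in the second line of \eqref{eq:rel} extend from letters to words. Therefore
\[
\gl(u*v)=u\gr v^+\gd=u\gr\gd=u,\qquad \gr(u*v)=\gr\gs v^+\gd=\gl v^+\gd=v.
\]
For a letter $g$ we have
\[
(u*v)g=u^+\,\gs(vg)^+\gs\,g^+\gd=u^+g^+\,\gs(vg)^+\gs\,\gd=ug*vg,
\]
and the third identity follows by induction. Finally, $u^+=(\gl*\gr)u^+=u\gl*\gr$.
\end{proof}

Define projections by $p^1_1=1$, $p^{n+1}_{n+1}=\gr$ and $p^{n+1}_i=p^n_i\gl$ for $i\leq n$. Then $p^n_i(u_1*\cdots*u_n)=u_i$.

Let $\mathcal M=\mathcal M(G,\Delta)$, where $G$ consists of the function symbols, the constants and a letter $\gv$, and $\Delta$ consists of $\gv\gv=\gv$ and $cg=c$ for constants $c$ and $g\in\Gamma$. The fixed points of $\gv$ play the role of individuals. Terms and substitutions in context $n$ are coded by words:
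\[
x_i^\circ=\gv p^n_i,\qquad c^\circ=\gv c,\qquad f(\sigma)^\circ=\gv f\sigma^\circ,\qquad \sigma^\circ=\sigma_1^\circ*\cdots*\sigma_m^\circ .
\]
Since $\gv t^\circ=t^\circ$, Lemma \ref{lem:monoid} and induction on terms give $(\tau\sigma)^\circ=\tau^\circ\sigma^\circ$ in $\mathcal M$. So the code $\varepsilon_n$ of the identity of $n$ is idempotent. For $\sigma:n\to m$ and $\pi:m+1\to m$, the same lemma gives
\begin{equation}\label{eq:codes}
\pi^\circ=\varepsilon_m\gl,\qquad (\sigma^+)^\circ=\sigma^\circ\gl*\gv\gr=\varepsilon_{m+1}(\sigma^\circ)^+ .
\end{equation}

\begin{definition}
A \emph{Cartesian frame} is a propositional frame $W$ with an action of $\mathcal M$ and an upset $E$, such that:
\begin{enumerate}
\item[(F1)] each $g\in\Gamma$ acts as a bounded map;
\item[(F2)] the square $g\gl=\gl g^+$ is exact for each $g\in\Gamma$;
\item[(F3)] $\gd w\in E$; and if $\gl w\in E$, then $\gl^+w=\gr^+w$.
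\end{enumerate}
\end{definition}

By composition, (F1) and (F2) hold for all words. Let $W^\flat$ consist of the generated subframes $W_n=\varepsilon_nW$, the maps $\sigma^\circ$ and the set $E\cap W_2$.

\begin{prop}\label{prop:flat}
$W^\flat$ is a metaframe. The maps $\varepsilon_n^{-1}:\Up(W_n)\to\Up(W)$ are embeddings that preserve the propositional connectives and carry $(\sigma)$, $\dia\pi$, $[\pi]$ to $(\sigma^\circ)$, $\dia\gl$, $[\gl]$.
\end{prop}
\begin{proof}
Condition (M1) is immediate. As $\varepsilon_n:W\to W_n$ is a bounded retraction, $\varepsilon_n^{-1}$ identifies $\Up(W_n)$ with the subalgebra $\mathbb A_n=\{U\mid(\varepsilon_n)U=U\}$, and $(\sigma)$ with $(\sigma^\circ)$. Let $\mathsf q$ be $\dia\gl$ or $[\gl]$. For $U\in\mathbb A_{m+1}$, condition (F2) and \eqref{eq:codes} give
\[
(\sigma^\circ)\mathsf qU=\mathsf q\,((\sigma^\circ)^+)U=\mathsf q\,((\sigma^+)^\circ)U .
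\]
Taking $\sigma$ to be the identity shows that $\mathsf q$ maps $\mathbb A_{m+1}$ into $\mathbb A_m$. On $\mathbb A_m$ we have $(\gl)=(\pi^\circ)$. So $\dia\gl$ and $[\gl]$ restrict to the adjoints of $(\pi)$, and the displayed equation is (M2).

The first half of (M3) holds because $(x_1,x_1)^\circ=\gd\gv$. For the second, suppose $(\sigma_i^\circ*\tau_i^\circ)w\in E$. By (F3) at the point $((\sigma_i^\circ*\tau_i^\circ)*1)w$, we get $(\sigma_i^\circ*1)w=(\tau_i^\circ*1)w$. Apply
\[
\tau_1^\circ\gr*\cdots*\tau_{i-1}^\circ\gr*\gl*\sigma_{i+1}^\circ\gr*\cdots*\sigma_m^\circ\gr
\]
to both sides. For $i=1,\ldots,m$, the resulting equations link $\sigma^\circ w$ to $\tau^\circ w$.
\end{proof}

\begin{prop}\label{prop:limit}
Every $\aleph_1$-saturated metaframe is isomorphic to $W^\flat$ for some Cartesian frame $W$.
\end{prop}
\begin{proof}
Let $W=W_\omega$ be the set of sequences $(w_n)_{n\geq1}$ with $w_n\in W_n$ and $\pi w_{n+1}=w_n$, with componentwise relations. Allow $\omega$ as a source or target of substitutions. Since each term has finitely many variables, every $\sigma:\kappa\to\lambda$ with $1\leq\kappa,\lambda\leq\omega$ induces a map $W_\kappa\to W_\lambda$. These maps preserve the relations and respect composition.

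Consider the standard action on infinite sequences of terms, with $*$ given by interleaving. Let $\iota_n:n\to\omega$ be the $*$-product of the constant sequences with values $x_1,\ldots,x_n$. Let $\rho_n:\omega\to n$ list the first components of $p^n_1,\ldots,p^n_n$. Then $\rho_n\iota_n$ is the identity. Interpret $\gv$ as $\iota_1\rho_1$, a $k$-ary $f$ as $\iota_1f\rho_k$, and $c$ as the constant sequence with value $c$. The relations $\Delta$ hold, so $\mathcal M$ acts on $W$ through substitutions $\omega\to\omega$. By induction on terms, $\sigma^\circ$ acts as $\iota_m\sigma\rho_n$.

Put $w\in E$ if $(x_{2i-1},x_{2i})w\in E$ for all $i$. Then (F3) follows from (M3), component by component. Moreover the maps $\iota_n:W_n\to\varepsilon_nW$, with inverses $\rho_n$, form an isomorphism onto $W^\flat$.

It remains to check (F1) and (F2). Each asks for a sequence $z=(z_n)$ satisfying countably many first-order conditions with countably many parameters. By saturation, it suffices to satisfy the conditions on the first $m$ components, for each $m$. Given $g$, choose $n\geq m$ such that its first $m$ terms form a substitution $\sigma:n\to m$.

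For (F1), let $gw\mathrel{R}u$. Then $\sigma w_n\mathrel{R}u_m$, and (M1) gives $z_n$ with $w_nRz_n$ and $\sigma z_n=u_m$.

For (F2), let $gw\lhd\gl u$, and put
\[
u'=(x_1,x_3,\ldots,x_{2m-1},x_2,x_4,\ldots,x_{2n})u\in W_{m+n}.
\]
Then $\sigma w_n\lhd\pi^nu'$. Pasting $n$ squares from (M2) gives $z'\in W_{2n}$ with $w_n\lhd\pi^nz'$ and $\sigma^{+\cdots+}z'\lhd u'$. Interleaving the first $n$ variables of $z'$ with the last $n$ gives a point $z_{2n}$ that satisfies the first $m$ components of $w\lhd\gl z$ and $g^+z\lhd u$.
\end{proof}

\section{Multi-type and single-type presentations}\label{sec:pres}

A \emph{modal signature} $\Sigma$ consists of countably many types, constants of given types, and diamonds $\bd:T\to T'$, each with an associated box $\Box:T'\to T$. Formulas are built from propositional variables of each type by these symbols and by $\top,\bot,\wedge,\vee,\to$ within each type. A \emph{$\Sigma$-frame} has a nonempty poset $W_T$ for each type, an upset for each constant and a monotone relation $R\subseteq W_T\times W_{T'}$ for each diamond. Formulas denote upsets as in Section \ref{sec:prel}.

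A \emph{map symbol} $g:T\to T'$ is a pair of diamonds $\dia g:T\to T'$ and $(g):T'\to T$. The box associated with $(g)$ is written $[g]$. For a word $u=g_1\cdots g_k$, we abbreviate $\dia{g_1}\cdots\dia{g_k}$ by $\dia u$ and $(g_k)\cdots(g_1)$ by $(u)$.

The signature $\Sigma_{\rm MT}$ has types $1,2,\ldots$, a map symbol for each substitution and a constant $E$ of type $2$. The finite signature $\Sigma_{\rm ST}$ has one type, a map symbol for each generator of $\mathcal M$ and a constant $E$. Both have pairs $\bd_i,\Box_i$ in each type.

\begin{definition}
The translations $A^{\rm m}$ into $\Sigma_{\rm MT}$ and $A^{\rm s}$ into $\Sigma_{\rm ST}$ commute with the propositional connectives and satisfy
\[
\begin{array}{lll}
P(\sigma)^{\rm m}=(\sigma)P,\quad&(\exists x_{n+1}A)^{\rm m}=\dia\pi A^{\rm m},\quad&(\forall x_{n+1}A)^{\rm m}=[\pi]A^{\rm m},\\[2pt]
P(\sigma)^{\rm s}=(\sigma^\circ)P,&(\exists x_{n+1}A)^{\rm s}=\dia\gl A^{\rm s},&(\forall x_{n+1}A)^{\rm s}=[\gl]A^{\rm s}.
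\end{array}
\]
On the right, $P$ is a propositional variable, or $E$ in the case of equality.
\end{definition}

For example, $(\forall x\exists yP(x,y))^{\rm s}=[\gl]\dia\gl(\gv\gr\gl*\gv\gr)P$. Metaframes are $\Sigma_{\rm MT}$-frames, in which $A$ and $A^{\rm m}$ have the same denotation. Cartesian frames are $\Sigma_{\rm ST}$-frames.

\begin{prop}\label{prop:transfer}
A sentence $A$ is valid in $W^\flat$ iff $A^{\rm s}$ is valid in $W$. A set of sentences is determined by an (effective) elementary class of metaframes iff it is determined, through $A\mapsto A^{\rm s}$, by an (effective) elementary class of Cartesian frames.
\end{prop}
\begin{proof}
Every valuation on $W^\flat$ has the form $P\mapsto V(P)\cap W_k$ for a valuation $V$ on $W$. By Proposition \ref{prop:flat}, $\sem{A^{\rm s}}=\varepsilon_n^{-1}\sem A$ for $A$ in context $n$. This proves the first claim.

If $K$ is an elementary class of Cartesian frames, the isomorphic copies of the $W^\flat$ with $W\in K$ form a pseudo-elementary class, and Lemma \ref{lem:pseudo} applies. If $K$ is an elementary class of metaframes, then $\{W\mid W^\flat\in K\}$ is elementary. It determines the same sentences by Proposition \ref{prop:limit}, since a countermodel has an $\aleph_1$-saturated elementary extension. Both constructions preserve effectiveness.
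\end{proof}

\section{Calculi for first-order logics}\label{sec:calc}

Every structure has a type and a \emph{side}, precedent or succedent. Formulas are structures of both sides. A structural connective has a prescribed type and side for each argument and for its value; a hat marks a precedent value and a check a succedent one. A sequent $X\vdash Y$ has a precedent $X$ and a succedent $Y$ of the same type.

A \emph{structural rule} has finitely many premises. It is written with structural connectives and with variables, each ranging over all structures of one type and side. It is \emph{analytic} if each of its variables occurs exactly once in the conclusion. The \emph{generic sequent} of a connective is $\hat f(Z_1,\ldots,Z_n)\vdash Z_0$ or $Z_0\vdash\check f(Z_1,\ldots,Z_n)$. A \emph{display postulate} is a two-way rule between generic sequents in the same variables. We always require that, for each connective and each $i$, some postulate leads to a sequent in which $Z_i$ stands alone. It follows that every substructure of a sequent can be displayed.

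\begin{definition}\label{def:basic}
The \emph{basic calculus} of $\Sigma$ has the following rules.
\begin{enumerate}
\item The axioms $p\vdash p$, and Cut: from $X\vdash A$ and $A\vdash Y$ infer $X\vdash Y$.
\item Display postulates:
\begin{gather*}
X\AND Y\vdash Z\iff Y\vdash X\IMP Z\iff X\vdash Y\IMP Z,\\
Z\vdash X\OR Y\iff Z\SUB X\vdash Y\iff Z\SUB Y\vdash X,\qquad
\hat\bd X\vdash Y\iff X\vdash\check\Box Y.
\end{gather*}
\item The usual unit, weakening, contraction and associativity rules for $\AND,\hat\top$ and for $\OR,\check\bot$.
\item Introduction rules for $f$ equal to $\top$, $\wedge$, a constant or a diamond,
\[
\frac{\hat f(A_1,\ldots,A_n)\vdash Y}{f(A_1,\ldots,A_n)\vdash Y}\qquad
\frac{X_1\vdash A_1\quad\cdots\quad X_n\vdash A_n}{\hat f(X_1,\ldots,X_n)\vdash f(A_1,\ldots,A_n)},
\]
their duals for $\bot$, $\vee$ and the boxes, and
\[
\frac{X\vdash A\qquad B\vdash Y}{A\to B\vdash X\IMP Y}\qquad\frac{X\vdash A\IMP B}{X\vdash A\to B}.
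\]
\end{enumerate}
\end{definition}

Following Kracht \cite{Kracht}, we write most further rules as inequalities, omitting hats:
\[
S\leq S_1\vee\cdots\vee S_k\qquad\text{stands for}\qquad\frac{S_1\vdash Z\quad\cdots\quad S_k\vdash Z}{S\vdash Z},
\]
where $k\geq0$. An equation stands for two inequalities. We use the following analytic rules, where $S$ contains no variables.
\[
\begin{array}{lll}
\mathrm{map}(g)&X\leq(g)\dia gX&\dia g(g)X\leq X\\[2pt]
\mathrm{eq}(u,v)&(u)X=(v)X&\\[2pt]
\mathrm{bd}(g)&Y\wedge\dia gX\leq\dia g(X\wedge(g)Y)\qquad&\dia g\bd_iX=\bd_i\dia gX\\[2pt]
\mathrm{ex}(gp=qg')\qquad&(g)\dia qX\leq\dia p(g')X&(q)\dia gX\leq\dia{g'}(p)X\\[2pt]
\mathrm{leib}(S,u,v)&S\wedge(u)X\leq(v)X&S\wedge(v)X\leq(u)X
\end{array}
\]

\begin{definition}
A \emph{modal calculus} $\mathrm B$ is a basic calculus together with analytic rules, such that for distinct types $T,T'$ it contains $\mathrm{map}(g)$ for some $g:T\to T'$. A \emph{proper extension} of $\mathrm B$ adds any number of types, structural connectives with their display postulates, and analytic rules. Its \emph{theorems} are the formulas $A$ such that $\hat\top\vdash A$ is derivable. It is \emph{finite} if it has finitely many types, connectives and rules in total.
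\end{definition}

The new connectives may have any arity, and no lattice or distributivity rules are required in the new types. Let $\Fr(\mathrm B)$ be the class of $\Sigma$-frames whose upsets satisfy the structural rules of $\mathrm B$. Here each structural connective is read as its operational counterpart, and $\SUB$ as co-implication.

\begin{definition}\label{def:calculi}
The modal calculus $\DMT$ over $\Sigma_{\rm MT}$ has:
\begin{enumerate}
\item $\mathrm{map}(\sigma)$, $\mathrm{bd}(\sigma)$ and $\mathrm{ex}(\sigma\pi=\pi\sigma^+)$ for each substitution $\sigma$;
\item the rules eq for identities and for composition of substitutions;
\item $\top\leq((x_1,x_1))E$, and $\mathrm{leib}(\bigwedge_i((\sigma_i,\tau_i))E,\sigma,\tau)$ for $\sigma,\tau:n\to m$.
\end{enumerate}
The finite single-type modal calculus $\DST$ over $\Sigma_{\rm ST}$ has:
\begin{enumerate}
\item $\mathrm{map}(g)$, $\mathrm{bd}(g)$ and $\mathrm{ex}(g\gl=\gl g^+)$ for each generator $g$ of $\mathcal M$;
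\item $\mathrm{eq}(u,v)$ for each defining relation $u=v$ of $\mathcal M$;
\item $\top\leq(\gd)E$ and $\mathrm{leib}((\gl)E,\gl^+,\gr^+)$.
\end{enumerate}
A proper extension of either calculus \emph{displays} the set of sentences whose translations are its theorems. Such a set is \emph{properly displayable}.
\end{definition}

Thus $\DMT$ is an intuitionistic counterpart of $\DFO$.

\begin{lem}\label{lem:corr}
$\Fr(\DMT)$ is the class of metaframes, and $\Fr(\DST)$ is the class of Cartesian frames.
\end{lem}
\begin{proof}
The rules $\mathrm{map}(g)$ say that $\dia g$ is left adjoint to $(g)$. Then $(g)$ preserves all unions and intersections, so it is the inverse image of a unique monotone map $g$. In each remaining inequality the left side preserves unions in each variable and the right side is monotone. So it suffices to test principal upsets. This turns $\mathrm{eq}(u,v)$ into $u=v$, the two rules ex into the two halves of exactness, and leib into $w\in S\Rightarrow uw=vw$. The first rule of $\mathrm{bd}(g)$ becomes ${\uparrow}gw=g[{\uparrow}w]$. The second becomes ${\uparrow}g[R_i[w]]=R_i[gw]$, where $\uparrow$ can be dropped by the first.
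\end{proof}

We now construct a calculus for an arbitrary elementary class $K\subseteq\Fr(\mathrm B)$, where $\mathrm B$ is a modal calculus over $\Sigma$. Consider one-sorted structures $M$ with a preorder $\leq_T$ for each type, a monotone relation for each diamond and an upset for each constant. Such an $M$ gives a $\Sigma$-frame $\overline M$, whose poset of type $T$ is the quotient of $(M,\leq_T)$ by ${\leq_T}\cap{\geq_T}$. Let $q_T$ be the quotient map. A \emph{clause} is a sentence $\forall\bar x(\bigwedge_i\alpha_i\to\bigvee_j\beta_j)$ with $\alpha_i,\beta_j$ atomic.

\begin{lem}\label{lem:theta}
There is a countable set $\Theta$ of clauses without equality, in an expansion of this one-sorted language by symbols of positive arity, such that:
\begin{enumerate}
\item each predicate symbol is, by $\Theta$, the complement of another;
\item if $M\models\Theta$, then $\overline M$ is defined and belongs to $K$;
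\item each member of $K$ is isomorphic to $\overline M$ for some infinite $M\models\Theta$.
\end{enumerate}
If $\Sigma$ is finite and $K$ is effective, then $\Theta$ and its language can be taken finite.
\end{lem}
\begin{proof}
In an axiomatization of $K$, replace each equation $x=y$ of sort $T$ by $x\leq_Ty\wedge y\leq_Tx$ and forget the sorts. Include the preorder and monotonicity axioms. The resulting theory holds in $M$ iff $\overline M\in K$. It satisfies item 3, since we can pull a frame back along surjections from one infinite set onto its sorts.

In the effective case, add axioms of infinity and apply the Craig--Vaught theorem. In the sentence obtained, replace equality by a new predicate, axiomatized as a congruence. Item 2 persists, because factoring by a congruence does not affect sentences without equality.

In both cases, add complements, Skolemize and pass to clauses. Dummy arguments make all arities positive.
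\end{proof}

Let $\mathcal N=\mathcal M(G,\varnothing)$, where $G$ is the set of function symbols of $\Theta$. Its generators are taken to be new symbols; whenever $\mathcal N$ is in use, $\gl$, $\gr$ and $*$ refer to it. For terms and atoms in the variables $x_1,\ldots,x_n$ put
\[
\code{x_i}=p^n_i,\qquad\code{f(\bar t)}=f\code{\bar t},\qquad\code{\bar t}=\code{t_1}*\cdots*\code{t_k},\qquad\code{P(\bar t)}=(\code{\bar t})\code P .
\]

\begin{definition}\label{def:Btheta}
Fix a type $T_0$ of $\mathrm B$. The proper extension $\mathrm B_\Theta$ has structural map symbols $g:T_0\to T_0$ for the generators of $\mathcal N$ and $h_T:T_0\to T$ for all types $T$. It has a precedent constant $\code P$ of type $T_0$ for each predicate symbol of $\Theta$. Its new rules are as follows.
\begin{enumerate}
\item The rules map for the new symbols, and eq for the defining relations of $\mathcal N$.
\item $\bigwedge_i\code{\alpha_i}\leq\bigvee_j\code{\beta_j}$ for each clause of $\Theta$.
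\item For $h=h_T$: the rule $X\leq\dia h(h)X$; the rules $\code C=(h)C$ for the constants $C$ of $\Sigma$ of type $T$; and
\[
\frac{X\vdash Y}{\hat\top\vdash\check hY\OR((h)X\IMP\check\bot)},
\]
where $\check h$ is the structural box associated with $\dia h$.
\item For each diamond $\bd:T\to T'$ of $\Sigma$ with relation symbol $R$, and $h=h_T$, $h'=h_{T'}$:
\begin{align*}
\code R\wedge(h\gl)X&\leq(h'\gr)\bd X,\\
Y\wedge\bd\dia{h\gr}X&\leq\dia{h'\gr}\bigl((\gl)X\wedge(\gr\gl*\gr)\code R\wedge(h'\gr)Y\bigr),\\
(h'\gr)\bd Y&\leq\dia\gl\bigl((\gr*\gr\gl)\code R\wedge(h\gr)Y\bigr).
\end{align*}
These three rules are also included for $R={\leq_T}$, with $T'=T$ and $\bd$ deleted.
\end{enumerate}
\end{definition}

All these rules are analytic. No type is added, and $\mathrm B_\Theta$ is finite if $\mathrm B$ and $\Theta$ are.

\section{Properties}\label{sec:prop}

\subsection{Soundness and completeness}

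Let $\mathrm D$ be any proper extension of a modal calculus over $\Sigma$. A \emph{premodel} of $\mathrm D$ has, for each type, a set $P_T$ of precedent elements, a set $N_T$ of succedent elements and a relation ${\vdash}\subseteq P_T\times N_T$. It has an operation for each structural connective, and it satisfies all structural rules. It is a \emph{model} if each $P_T=N_T$ is a complete lattice with order $\vdash$. Let $\Fr(\mathrm D)$ be the class of $\Sigma$-frames whose algebra of upsets can be expanded to a model of $\mathrm D$. In this subsection we prove the following.

\begin{thm}\label{thm:complete}
The theorems of $\mathrm D$ are the formulas valid in $\Fr(\mathrm D)$. This class is pseudo-elementary, and it is effective if $\mathrm D$ is r.e.
\end{thm}

A \emph{completion} of a premodel consists of complete lattices $\mathbb C_T$ and maps $z\mapsto\overline z$ from $P_T$ and $N_T$ into $\mathbb C_T$, with join-dense and meet-dense images respectively, such that $p\vdash n$ iff $\overline p\leq\overline n$. The Galois-closed sets of $\vdash$ always give one. The following argument is familiar from residuated frames \cite{GJ,GJLPT}.

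\begin{lem}\label{lem:completion}
Each completion carries a unique interpretation of the structural connectives that satisfies the display postulates and commutes with $z\mapsto\overline z$. It is a model.
\end{lem}
\begin{proof}
Say that a precedent $z$ \emph{approximates} $c$ if $\overline z\leq c$, and a succedent $z$ does if $c\leq\overline z$. Define $\hat f(c_1,\ldots,c_n)$ as the join of the elements $\overline{\hat f(z_1,\ldots,z_n)}$ with $z_i$ approximating $c_i$, and define $\check f$ by the corresponding meet. Then a generic sequent holds of given elements iff it holds in the premodel of all their approximants. Hence the display postulates hold.

Suppose that $z'$ approximates $\overline z$ and has the same side as $z$. By displaying $z$, we see that a true generic sequent stays true when $z'$ replaces $z$. So the joins and meets above are attained when $c_i=\overline{z_i}$, and $z\mapsto\overline z$ commutes with the connectives. Uniqueness follows from density, by displaying one argument at a time.

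Now let the premises of a rule hold under an assignment in $\mathbb C$. Each variable has a fixed side, so by displaying its occurrences we see that the premises hold of all approximants. Hence so does the conclusion. Each variable occurs there just once. By displaying it and using density, we can replace its approximants by its given value, one variable at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Soundness is immediate, since operational connectives and their structural counterparts have the same interpretation.

For completeness, suppose $A$ is not a theorem. Structures and derivability form a premodel; let $\mathbb C$ be a completion. The sequents $B\vdash B$ are derivable, and together with Cut this shows that a formula $B$ has the same image $\overline B$ on both sides. By the introduction rules, $B\mapsto\overline B$ commutes with the connectives. So $\mathbb C$ refutes $A$. In the types of $\Sigma$, the rules of Definition \ref{def:basic} force $\AND,\OR,\hat\top,\check\bot$ to be the bounded lattice operations. These lattices are distributive because $\AND$ is residuated.

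Form a second premodel. Its precedent elements are the nonempty down-directed subsets $F$ of $\mathbb C_T$, and its succedent elements are the nonempty up-directed subsets $I$. The connectives act elementwise, and $F\vdash I$ means that some element of $F$ lies below some element of $I$. The premises of a rule have finitely many witnesses, and by directedness we may use a single witness for each variable. So the rules hold. Singletons embed $\mathbb C$, with its connectives, into any completion of this premodel.

For a type $T$ of $\Sigma$, let $W_T$ be the poset of prime filters of $\mathbb C_T$. Put
\[
\overline F=\{w\mid F\subseteq w\},\qquad\overline I=\{w\mid w\cap I\neq\varnothing\}.
\]
By the prime filter theorem, this is a completion with lattice $\Up(W_T)$. Complete the other types arbitrarily. Lemma \ref{lem:completion} gives a model that refutes $A$. Its diamonds preserve unions, so they come from the monotone relations $y\in\bd{\uparrow}x$. The poset in the type of $A$ is nonempty, and the rules map then make all $W_T$ nonempty. We have found a frame in $\Fr(\mathrm D)$ that refutes $A$.

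Finally, by Lemma \ref{lem:completion}, a frame is in $\Fr(\mathrm D)$ iff there are a premodel and, for each type $T$ of $\Sigma$, an assignment of upsets $\overline z\subseteq W_T$ to its elements, such that:
\begin{itemize}
\item $p\vdash n$ iff $\overline p\subseteq\overline n$;
\item each ${\uparrow}w$ is some $\overline p$, and each $W_T\setminus{\downarrow}w$ is some $\overline n$;
\item $z\mapsto\overline z$ commutes with the connectives of the basic calculus.
\end{itemize}
These conditions, and those defining premodels, are first-order once we add relations for $w\in\overline z$. They can be computed from $\mathrm D$.
\end{proof}

\subsection{Conservativity}

We show next that the auxiliary rules yield all formulas valid in $K$, and no others.

\begin{thm}\label{thm:theta}
For $K$ and $\Theta$ as in Lemma \ref{lem:theta}, the theorems of $\mathrm B_\Theta$ are exactly the formulas valid in $K$.
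\end{thm}
\begin{proof}
By Theorem \ref{thm:complete}, we have to compare $K$ with $\Fr(\mathrm B_\Theta)$. As in Lemma \ref{lem:corr}, a frame $W\in\Fr(\mathrm B)$ lies in $\Fr(\mathrm B_\Theta)$ iff it carries a monotone action of $\mathcal N$ on $W_{T_0}$, monotone maps $h_T$ and upsets $\code P$ with the following properties. The notation is that of Definition \ref{def:Btheta}.
\begin{enumerate}
\item[(a)] $\bigcap_i\code{\alpha_i}\subseteq\bigcup_j\code{\beta_j}$ for each clause.
\item[(b)] Each $h_T$ is onto and identifies comparable points, and $\code C=h_T^{-1}[C]$.
\item[(c)] If $s\in\code R$, then $h\gl s\mathrel{R}h'\gr s$.
\item[(d)] If $h\gr s\mathrel{R}y$, then some $z$ has $s\leq\gl z$, $(\gr\gl*\gr)z\in\code R$ and $h'\gr z=y$.
\item[(e)] If $y\mathrel{R}h'\gr s$, then some $z$ has $\gl z\leq s$, $(\gr*\gr\gl)z\in\code R$ and $y\leq h\gr z$.
\end{enumerate}

\emph{Refutations in $K$ give refutations in $\Fr(\mathrm B_\Theta)$.} Let $M\models\Theta$ be infinite. Choose a bijection $*:M^2\to M$, and take the standard action in which a $k$-ary $f$ sends $m_1*\cdots*m_k$ to $f(m_1,\ldots,m_k)$. Let $W$ be the disjoint union of copies of $\overline M$ indexed by $M^\omega$. Then $W\in\Fr(\mathrm B)$, and $W$ refutes whatever $\overline M$ refutes. Write its points as $(w,m,\mu)$ with $w$ in $\overline M$, $m\in M$ and $\mu\in M^\omega$. Put
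\begin{gather*}
g(w,m,\mu)=(w,gm,\mu),\qquad h_T(w,m,\mu)=(q_Tm,\mu),\\
(w,m_1*\cdots*m_k,\mu)\in\code P\iff M\models P(m_1,\ldots,m_k).
\end{gather*}
Here $(q_Tm,\mu)$ is the point $q_Tm$ in the copy with index $\mu$. Conditions (a), (b) and (c) are immediate. In (d) and (e), if $s=(w,m,\mu)$, then $y$ lies in the copy with index $\mu$ and is represented there by some $b\in M$. The point $z=(w,m*b,\mu)$ is as required. Hence $W\in\Fr(\mathrm B_\Theta)$.

\emph{Refutations in $\Fr(\mathrm B_\Theta)$ give refutations in $K$.} Let $W$ satisfy (a)--(e), and let $A$ fail under a valuation $V$. For $s\in W_{T_0}$ define a structure $M_s$ on the countable set $\mathcal N$, and maps $h_{T,s}:M_s\to W_T$, by
\begin{gather*}
f^{M_s}(u_1,\ldots,u_k)=f\,(u_1*\cdots*u_k),\qquad h_{T,s}(u)=h_Tus,\\
M_s\models P(u_1,\ldots,u_k)\iff(u_1*\cdots*u_k)s\in\code P .
\end{gather*}
By Lemma \ref{lem:monoid}, an atom $\alpha$ holds of $u_1,\ldots,u_n$ iff $(u_1*\cdots*u_n)s\in\code\alpha$. So $M_s\models\Theta$ by (a). By (b) and (c), the maps $h_{T,s}$ preserve the orders and relations of $\Sigma$, and they preserve and reflect its constants.

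We record two facts. First, comparable points give the same structure and the same maps. Indeed, the sets $\code P$ are upsets, every predicate has a complement, and (b) holds. Second, $u\mapsto u\gl$ embeds $M_{\gl z}$ into $M_z$ and commutes with the maps to $W$. It is injective because $\gl\gd=1$.

Now suppose $u\in M_s$ and $hus\mathrel{R}y$. Apply (d) to $s'=(1*u)s$ to obtain $z$. Then $\gl z$ is comparable with $s'$, and $\gl\gl z$ with $s$. So $v\mapsto v\gl\gl$ embeds $M_s$ into $M_z$ and commutes with the maps to $W$. We have $M_z\models R(\gr\gl,\gr)$. Both $(u\gl\gl*\gr\gl)z$ and $(\gr\gl*u\gl\gl)z$ are comparable with $(u*u)s$, so $u\gl\gl$ and $\gr\gl$ are $\leq_T$-equivalent in $M_z$. Hence $M_z\models R(u\gl\gl,\gr)$. Thus, in an extension of $M_s$, the element $u$ has an $R$-successor that is mapped to $y$. In the same way, if $y\mathrel{R}h'us$, then (e) gives an extension in which $u$ has an $R$-predecessor that is mapped to a point above or equal to $y$.

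By (b), choose $s_0$ such that $A$ fails at $h_Ts_0$, where $T$ is the type of $A$. Build a chain $M_{s_0}\to M_{s_1}\to\cdots$ of such extensions. Arrange that every element $u$ of every stage is eventually treated for every subformula of $A$, as follows; we omit the subscripts of $h$.
\begin{itemize}
\item If $B\to B'$ fails at $h(u)$, add a $\leq$-successor of $u$ whose image satisfies $B$ and refutes $B'$.
\item If $\Box B$ fails at $h(u)$, add an $R$-successor whose image refutes $B$.
\item If $\bd B$ holds at $h(u)$, add an $R$-predecessor whose image satisfies $B$.
\end{itemize}
The union $M$ satisfies the universal theory $\Theta$, so $\overline M\in K$. Pull $V$ back along the maps $h$. By induction, a subformula of $A$ holds at $u$ iff it holds at $h(u)$. For $\to$, $\Box$ and $\bd$, one direction uses the preservation of relations and the other uses the added witnesses. So $\overline M$ refutes $A$.
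\end{proof}

\subsection{Cut elimination and subformula property}

Belnap's metatheorem \cite{Belnap}, in the multi-type form of \cite[Theorem A.2]{GP}, states that every proper multi-type display calculus has cut elimination and the subformula property. It applies to every proper extension of a modal calculus. The conditions on parameters hold because the structural rules are analytic. All sequents and cuts are uniform in type, and principal formulas are displayed.

The remaining condition concerns principal cuts, and involves only the standard rules of Definition \ref{def:basic}. For a diamond, the premises are $X\vdash A$ and $\hat\bd A\vdash Y$. The second gives $A\vdash\check\Box Y$, a cut on $A$ gives $X\vdash\check\Box Y$, and a display postulate gives $\hat\bd X\vdash Y$. For the other connectives one likewise displays and cuts each immediate subformula in turn.

\subsection{The characterization}

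\begin{thm}\label{thm:main}
For every first-order logic $L$, the following are equivalent:
\begin{enumerate}
\item[(1)] $L$ is properly displayable, with any auxiliary types and connectives;
\item[(2)] $L$ is determined by an elementary class of metaframes;
\item[(3)] each of $\DMT$ and $\DST$ has a proper extension that displays $L$ and adds no types and no connectives of arity greater than one.
\end{enumerate}
The following are also equivalent:
\begin{enumerate}
\item[(1$'$)] $L$ is displayed by an r.e.\ proper extension of $\DMT$ or $\DST$;
\item[(2$'$)] $L$ is determined by an effective elementary class of metaframes;
\item[(3$'$)] $L$ is displayed by a finite single-type proper extension of $\DST$.
\end{enumerate}
All these calculi have cut elimination and the subformula property.
\end{thm}
\begin{proof}
Assume (1). By Theorem \ref{thm:complete} and Lemma \ref{lem:corr}, $L$ is determined by a pseudo-elementary class of metaframes or of Cartesian frames. Lemma \ref{lem:pseudo} and Proposition \ref{prop:transfer} give (2), and the same steps lead from (1$'$) to (2$'$).

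Assume (2). Apply Theorem \ref{thm:theta} to $\DMT$ and, using Proposition \ref{prop:transfer}, to $\DST$. This gives (3). Under (2$'$), Lemma \ref{lem:theta} provides a finite $\Theta$ for $\DST$, which gives (3$'$). The remaining implications are trivial.
\end{proof}

Call $L$ \emph{finitely displayable} if (3$'$) holds. Theorems \ref{thm:complete} and \ref{thm:theta} also apply to the basic calculus with one type and the pairs $\bd_i,\Box_i$. So the same characterization holds for propositional intermediate and modal logics, with propositional frames in place of metaframes.

\section{Applications}\label{sec:app}

\subsection{Finite calculi}

The basic logics need neither auxiliary connectives nor the Craig--Vaught theorem.

\begin{cor}\label{cor:classical}
The finite single-type calculus $\DST$ displays $\mathrm Q$. With the additional rule
\[
\frac{X\vdash Y}{\hat\top\vdash Y\OR(X\IMP\check\bot)}
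\]
it displays $\mathrm Q$ with excluded middle. In the absence of boxes, these are intuitionistic and classical first-order logic.
\end{cor}
\begin{proof}
By soundness and the canonical metaframe, $\mathrm Q$ is determined by all metaframes, and its classical extension by those with discrete orders. The additional rule holds in a frame iff its order is discrete. The constructions of Propositions \ref{prop:flat} and \ref{prop:limit} preserve discreteness. Now use Theorem \ref{thm:complete}, Lemma \ref{lem:corr} and the proof of Proposition \ref{prop:transfer}.
\end{proof}

\begin{cor}
The logic of an elementary class of Kripke frames with increasing domains, viewed as two-sorted structures, is properly displayable. It is finitely displayable if the class is effective.
\end{cor}
\begin{proof}
The associated metaframes form a pseudo-elementary class, effective if the given class is. Apply Lemma \ref{lem:pseudo} and Theorem \ref{thm:main}.
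\end{proof}

In the pure predicate language, this covers the logic of constant domains. It also covers the logic of $\forall x\neg\neg A\to\neg\neg\forall xA$, which is determined by the frames where every world lies below a maximal one (see \cite{GSS}).

Completeness for Kripke frames with domains is not necessary, however. For a propositional intermediate or normal modal logic $\Lambda$, let $\mathrm Q\Lambda$ be the least first-order logic containing all instances of $\Lambda$. Many such logics are Kripke incomplete \cite{GSS}.

\begin{thm}\label{thm:QL}
$\mathrm Q\Lambda$ is properly displayable iff $\Lambda$ is determined by an elementary class of propositional frames. It is finitely displayable iff this class can be chosen effective.
\end{thm}
\begin{proof}
Read propositional letters as $P_i(x_1)$. Erasing terms and quantifiers, and replacing equations by $\top$, shows that $\mathrm Q\Lambda$ is conservative over $\Lambda$. So if an elementary class of metaframes determines $\mathrm Q\Lambda$, then the pseudo-elementary class of their frames $W_1$ determines $\Lambda$. Lemma \ref{lem:pseudo} applies.

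For the converse we adapt Fine's argument \cite{Fine}. Let an elementary class $K$ determine $\Lambda$, which we may assume consistent. Call a frame \emph{covered} if each of its points is in the image of a bounded map from a generated subframe of a member of $K$. Covered frames validate $\Lambda$. They form a pseudo-elementary class, effective if $K$ is: add a sort for the disjoint union of the members of $K$ involved, indexed by the points to be covered. Hence the metaframes with all $W_n$ covered form such a class too, and they validate $\mathrm Q\Lambda$.

It remains to see that the canonical metaframe of $\mathrm Q\Lambda$ is among them. By compactness, each prime theory of $\Lambda$ is the theory of a point in an $\omega$-saturated model on a member of $K$. By saturation, sending points to their theories is a bounded map. So the canonical frame of $\Lambda$ is covered, and hence so are its generated subframes. Each $W_n$ is isomorphic to one of these, because the Lindenbaum algebra in context $n$ is a quotient of the countably generated free $\Lambda$-algebra.
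\end{proof}

For instance, GL and Grz are not determined by elementary classes \cite{CZ}. So no choice of auxiliary types and connectives displays $\mathrm{QGL}$ or $\mathrm{QGrz}$.

\subsection{Recursive enumerability does not suffice}

A finitely displayable logic is r.e.\ and properly displayable. The converse fails. Our example uses graph colourings in the manner of \cite{Hughes,GHV}.

\begin{thm}\label{thm:sharp}
There is an r.e.\ classical first-order logic with two boxes that is properly displayable but not finitely displayable.
\end{thm}
\begin{proof}
By Theorem \ref{thm:QL}, it suffices to find an r.e.\ classical bimodal logic $\Lambda$ determined by an elementary class but by no effective one.

Let $\nu:\omega\to\omega\setminus\{0\}$ be computable and injective, with undecidable range. By \cite{Erdos}, for each $t$ there is a finite graph $G_t$ with chromatic number greater than $t+2$ and no cycle of length at most $t$. We can compute one by search. Let $H_n$ be $G_t$ if $n=\nu(t)$, and a single loop if $n$ is not in the range of $\nu$. Put $\alpha_n=\neg\Box_2^n\bot\wedge\Box_2^{n+1}\bot$.

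Let $K$ be the elementary class of discretely ordered frames in which, whenever $n\geq1$ and $x\models\alpha_n$, there is a homomorphism from $H_n$ to $(R_1[x],R_1)$. Let $\Lambda$ be its logic. Define $K_k\subseteq K$ in the same way, but with $H_{\nu(t)}$ replaced by the loop for $t>k$. The classes $K_k$ are effective, uniformly in $k$.

Suppose a formula $A$ with $j$ subformulas fails in a model on a member of $K$, and put $k=2^j$. Add an $R_1$-loop at every point that has an $R_1$-successor satisfying the same subformulas of $A$. This changes neither the truth of these subformulas nor that of any $\alpha_n$. For $t>k$ the graph $G_t$ is not $k$-colourable, so each of its old images now contains a loop. The new frame is therefore in $K_k$. So $A\in\Lambda$ iff $A$ is valid in $K_k$, and $\Lambda$ is r.e.

For a finite graph $G$, choose mutually exclusive satisfiable Boolean formulas $\beta_v$ indexed by its vertices, and put
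\[
\chi_G=\Box_1\bigvee_v\Bigl(\beta_v\wedge\Box_1\bigvee_{v'\text{ adjacent to }v}\beta_{v'}\Bigr).
\]
Let $J_x$ be the undirected graph on $R_1[x]\cup R_1[R_1[x]]$ with an edge $yz$ whenever $xR_1yR_1z$. Some valuation makes $\chi_G$ true at $x$ iff $J_x$ has a homomorphism to $G$. No $H_n$ is $2$-colourable. So $\alpha_n\to\neg\chi_G\in\Lambda$ for all $n\geq1$ when $G$ is a single edge.

Suppose an effective elementary class $K'$ determines $\Lambda$. In its members, $x\models\alpha_n$ implies that $J_x$ has a closed walk of odd length. By compactness, the theory of $K'$ proves that there is one of length at most some $b(n)$, and we can compute such a $b(n)$ by proof search. If $n=\nu(t)$ with $t\geq b(n)$, it follows that $\alpha_n\to\neg\chi_{G_t}\in\Lambda$.

However, this formula fails in a member of $K$. Take an $R_2$-path from $y_n$ down to $y_0$, put $R_1$-loops at $y_1,\ldots,y_{n-1}$, and let the $R_1$-successors of $y_n$ form a disjoint copy of $G_t$. Hence $n$ is in the range of $\nu$ iff $n=\nu(t)$ for some $t<b(n)$. This decides the range of $\nu$, a contradiction.
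\end{proof}

\subsection{Prelinearity and constant domains}

The conjecture in \cite[Section 7]{BGK} concerns $\DFO$ over an intuitionistic base. Let $\DFO^-$ be obtained from $\DFO$ by deleting the Grishin rules and the rules that commute cylindrification with co-implication,\footnote{The Grishin rules make the base classical. The rule labelled $(*)$ in \cite{BGK} has a mirror image in $\DFO$, which is interderivable with it by exchange and must be deleted with it.} and adding the prelinearity rule
\[
\frac{X\vdash Y\qquad X'\vdash Y'}{\hat\top\vdash(X\IMP Y')\OR(X'\IMP Y)}.
\]
We keep the rules that commute \emph{substitutions} with co-implication.

\begin{prop}
The constant domain axiom $\forall x(B(x)\vee A)\to\forall xB(x)\vee A$ is not derivable in $\DFO^-$.
\end{prop}
\begin{proof}
Take worlds $0<1$ with domains $\{0\}$ and $\{0,1\}$. Interpret constants as $0$ and function symbols as maximum. For a finite set $F$ of variables, let $W_F$ be the poset of pairs of a world and an assignment of $F$ in its domain. Its only strict inequality is $(0,\bar0)<(1,\bar0)$. Interpret the type $F$ of $\DFO$ as $\Up(W_F)$, cylindrifications and substitutions as inverse images, and structural atoms as the corresponding atomic formulas.

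As in any Kripke model, these inverse images have both adjoints, compose correctly, commute with the quantifiers and the intuitionistic connectives, and satisfy the equality rules. Cylindrifications are embeddings because the domains are nonempty. Prelinearity holds because $W_F$ is a disjoint union of chains.

Only the commutation of substitutions with co-implication remains. In $\DFO$, a substitution $\bar t$ acts on assignments of exactly the variables that occur in $\bar t$. By our choice of functions, it sends such an assignment to $\bar0$ only if the assignment is $\bar0$. Hence the induced map is also bounded for $\geq$, and its inverse image preserves co-implication. So all rules of $\DFO^-$ are sound.

Let $B$ hold of $0$ only, at both worlds, and let $A$ be a sentence true at world $1$ only. Then the axiom fails at world $0$.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

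\paragraph{Contributions.} The theorem of \cite{BGK} gives one logic an infinite calculus with infinitely many types. Theorem \ref{thm:main} identifies all the intermediate and normal modal first-order logics that have a proper calculus, and all those that have a finite one. Corollary \ref{cor:classical} makes the computation of substitutions internal, although by a different route from the term types proposed in \cite{BGK}.

\paragraph{Scope.} The characterization keeps the standard introduction rules and treats predicate letters as propositional variables. It does not concern calculi that change these features, or that use infinitary rules. The subformula property restricts the formulas in a derivation, not its structures, and we make no claim that $\mathrm B_\Theta$ is convenient for proof search.

\paragraph{Beyond distributivity.} Lemma \ref{lem:completion} holds for arbitrary lattices. By contrast, Theorem \ref{thm:theta} relies on formulas being evaluated at the points of a poset. We do not know whether it extends to elementary classes of polarity-based frames, and so to substructural first-order logics.

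\begin{thebibliography}{99}\small
\bibitem{BGK} S.~Balco, G.~Greco, A.~Kurz, A.~Moshier, A.~Palmigiano, A.~Tzimoulis. First order logic properly displayed. arXiv:2105.06877, 2021.
\bibitem{Belnap} N.~Belnap. Display logic. \emph{J. Philos. Logic} 11 (1982), 375--417.
\bibitem{CZ} A.~Chagrov, M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.
\bibitem{Cou} D.~Coumans. Generalising canonical extension to the categorical setting. \emph{Ann. Pure Appl. Logic} 163 (2012).
\bibitem{CV} W.~Craig, R.~L.~Vaught. Finite axiomatizability using additional predicates. \emph{J. Symbolic Logic} 23 (1958), 289--308.
\bibitem{Inc} A.~De Domenico, G.~Greco, A.~Palmigiano. Inception display calculi. arXiv:2605.17175, 2026.
\bibitem{DN} R.~Dyckhoff, S.~Negri. Geometrisation of first-order logic. \emph{Bull. Symbolic Logic} 21 (2015).
\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959), 34--38.
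\bibitem{Fine} K.~Fine. Some connections between elementary and modal logic. In \emph{Proc. Third Scandinavian Logic Symposium}, North-Holland, 1975.
\bibitem{GSS} D.~Gabbay, V.~Shehtman, D.~Skvortsov. \emph{Quantification in Nonclassical Logic}, vol.~1. Elsevier, 2009.
\bibitem{GJ} N.~Galatos, P.~Jipsen. Residuated frames with applications to decidability. \emph{Trans. Amer. Math. Soc.} 365 (2013).
\bibitem{GHV} R.~Goldblatt, I.~Hodkinson, Y.~Venema. Erd\H{o}s graphs resolve Fine's canonicity problem. \emph{Bull. Symbolic Logic} 10 (2004).
\bibitem{GJLPT} G.~Greco, P.~Jipsen, F.~Liang, A.~Palmigiano, A.~Tzimoulis. Algebraic proof theory for LE-logics. \emph{ACM Trans. Comput. Logic} 25 (2024).
\bibitem{GMPTZ} G.~Greco, M.~Ma, A.~Palmigiano, A.~Tzimoulis, Z.~Zhao. Unified correspondence as a proof-theoretic tool. \emph{J. Logic Comput.} 28 (2018).
\bibitem{GP} G.~Greco, A.~Palmigiano. Linear logic properly displayed. arXiv:1611.04181.
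\bibitem{Hughes} G.~E.~Hughes. Every world can see a reflexive world. \emph{Studia Logica} 49 (1990).
\bibitem{Kracht} M.~Kracht. Power and weakness of the modal display calculus. In \emph{Proof Theory of Modal Logic}, Kluwer, 1996.
\bibitem{Law} F.~W.~Lawvere. Adjointness in foundations. \emph{Dialectica} 23 (1969).
\bibitem{Sain} I.~Sain. On the search for a finitizable algebraization of first order logic. \emph{Logic J. IGPL} 8 (2000).
\bibitem{SS} D.~Skvortsov, V.~Shehtman. Maximal Kripke-type semantics for modal and superintuitionistic predicate logics. \emph{Ann. Pure Appl. Logic} 63 (1993).
\bibitem{Stat} R.~Statman. On Cartesian monoids. \emph{Lecture Notes in Comput. Sci.} 1258 (1997), 446--459.
\bibitem{TG} A.~Tarski, S.~Givant. \emph{A Formalization of Set Theory without Variables}. Amer. Math. Soc., 1987.
\bibitem{WanBook} H.~Wansing. \emph{Displaying Modal Logic}. Kluwer, 1998.
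\bibitem{Wan} H.~Wansing. Predicate logics on display. \emph{Studia Logica} 62 (1999).
\end{thebibliography}

\end{document}
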